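\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\vp{\varphi}
\def\ua{\underline\alpha}
\def\ug{\underline\gamma}
\def\og{\overline\gamma}
\def\loc{{\rm loc}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{\bf Uniqueness and Stability of Dissipative Solutions\\ to a Family of Nonlinear Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equations $u_{tt}-c^2(u)u_{xx}=2\lambda c(u)c'(u)u_x^2$, with $0<\lambda<1/2$ and an increasing wave speed. Smooth solutions can blow up, and weak solutions are not unique. We prove that a one-sided bound on the characteristic derivatives $u_t\pm c(u)u_x$ selects exactly one global solution, for all data in $W^{1,1/\lambda}_\loc\times L^{1/\lambda}_\loc$. This solution depends continuously on the data, with an explicit estimate. In characteristic coordinates, every such solution satisfies a semilinear system in which each wave is frozen once it breaks. The system is not Lipschitz continuous. Its solutions are compared in an $L^1$ distance with weights that vanish at wave breaking.
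\end{abstract}

\section{Introduction}

Consider the quasilinear wave equation
\begin{equation}\label{1.1}
u_{tt}-c^2(u)\,u_{xx}~=~2\lambda\,c(u)c'(u)\,u_x^2\,,
\end{equation}
for $t\ge0$, $x\in\R$, together with the data
\begin{equation}\label{1.2}
u(0,x)=u_0(x)\,,\qquad u_t(0,x)=u_1(x)\,.
\end{equation}
This family was introduced by Glassey, Hunter and Zheng \cite{GHZ2}. (In part of the literature the parameter is our $2\lambda$.) It connects the equation $u_{tt}=c^2u_{xx}$ at $\lambda=0$, the variational wave equation at $\lambda=1/2$, and the $p$-system at $\lambda=1$. Throughout the paper $c$ is smooth, and
\begin{equation}\label{1.3}
0<c_0\le c(u)\le c_1\,,\qquad 0<c'(u)\le c_2\,,\qquad 0<\lambda<\tfrac12\,,\qquad m\doteq\frac1\lambda>2\,.
\end{equation}
A decreasing speed is reduced to this case by changing the sign of $u$. We take $u_0\in W^{1,m}_\loc(\R)$ and $u_1\in L^m_\loc(\R)$.

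For $\lambda=0$, Sugiyama \cite{S2} proved global well-posedness of regular solutions. For $0<\lambda<1$ the gradient can blow up in finite time \cite{GHZ1,S1,S3}. Chen and Shen \cite{CS} conjectured that solutions then remain H\"older continuous with exponent $1-\lambda$. They proved this for a one-directional model when $\lambda\le1/3$, and for (\ref{1.1}) they gave a semilinear reformulation and numerical evidence. Generic singularities for related families are described in \cite{ACHS}.

The problem addressed here is whether the equation, with an admissibility condition, determines the solution after blow-up. For $\lambda=1/2$, conservative solutions exist \cite{BZ} and are unique \cite{BCZ}. That selection principle rests on an energy conservation law which is lost when $\lambda\ne1/2$. Dissipative solutions for $\lambda=1/2$ were constructed in \cite{ZZ1,ZZ2,BH}, but by compactness arguments that give no uniqueness; see also \cite{GV}. Uniqueness of dissipative solutions is known for equations with a single family of characteristics, such as the Hunter--Saxton equation \cite{BZZ,D}. To our knowledge, no uniqueness or stability theorem beyond blow-up is available for (\ref{1.1}) for any $0<\lambda<1/2$.

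We use the following notion of solution. It makes no reference to characteristics or to an approximation scheme.

\medskip\noindent{\bf Definition.} A continuous function $u$ on $[0,\infty[\,\times\R$ is a {\bf weak solution} of (\ref{1.1})-(\ref{1.2}) if $u_t,u_x\in L^\infty_\loc([0,\infty[\,;L^m_\loc(\R))$, the equation
\begin{equation}\label{1.4}
u_{tt}-\big(c^2(u)u_x\big)_x~=~-2(1-\lambda)\,c(u)c'(u)\,u_x^2
\end{equation}
holds in distributions for $t>0$, $u(0,\cdot)=u_0$, and for every $M$
\begin{equation}\label{1.5}
\lim_{T\to0}\frac1T\int_0^T\!\!\int_{-M}^M\Big(|u_t-u_1|^m+|u_x-u_0'|^m\Big)\,dxdt~=~0\,.
\end{equation}
It is {\bf dissipative} if, in addition,
\begin{itemize}
\item[{\bf (D)}] the functions $u_t+c(u)u_x$ and $u_t-c(u)u_x$ are essentially bounded from below on every compact subset of $]0,\infty[\,\times\R$.
\end{itemize}
Condition (D) is of Oleinik type. Bounds of this kind appear in the work of Zhang and Zheng \cite{ZZ1,ZZ2} on $\lambda=1/2$.

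We prove that, under (\ref{1.3}), the Cauchy problem has exactly one dissipative solution, and that this solution depends continuously on the data. No smallness is required. Without (D), uniqueness fails. The emphasis is on uniqueness and stability, but we also prove existence, so that the paper is self-contained. We make no claim for $\lambda\ge1/2$ or for non-monotone speeds.

Our starting point is the method of Bressan and Huang \cite{BH}, which builds on \cite{BC,BZ}. In characteristic coordinates $X,Y$ the equation becomes semilinear, and dissipation is encoded by freezing each wave when it breaks. In our variables a backward wave is a pair $(\alpha,\beta)$, which breaks when $\alpha=0$. A forward wave is a pair $(\gamma,\delta)$, which breaks when $\gamma=0$. Up to positive factors, two of the equations read
$$
\beta_Y=-\gamma^{m-2}\delta^2\alpha\,,\qquad\qquad\gamma_X=-\alpha^m\delta\,.
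$$
For $m<3$ the first right hand side has an unbounded derivative, of size $\alpha\gamma^{m-3}$. This would be harmless if $\gamma$ reached zero at a definite rate. The rate is $\alpha^m$, however, and it degenerates where both families break together. In \cite{BH} the same degeneracy is handled by a Cauchy--Schwarz inequality, which gives a H\"older estimate and hence compactness.

To get a linear estimate instead, we measure errors in $\beta$ with a weight $\alpha^\theta$. By the second equation, $\alpha^m\gamma^{-\sigma}$ is integrable in $X$ for every $\sigma<1$. The weighted coefficient $\alpha^{1+\theta}\gamma^{m-3}$ is therefore integrable when $m(3-m)<1+\theta$. On the other hand, the weighted error still controls $\alpha$ when $\theta<1$. The two conditions are compatible when $(m-1)(m-2)>0$, which covers the whole range $0<\lambda<1/2$.

Section 2 introduces the semilinear system and ends with the main theorems. Section 3 contains a priori bounds and the construction of solutions. The weighted comparison estimate is proved in Section 4. In Section 5 we return to the variables $t,x$. In Section 6 we show that every dissipative solution comes from the semilinear system, following the approach by characteristics of \cite{D,BCZ}, and we complete the proofs.

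\section{A semilinear system in characteristic coordinates}

Set
\begin{equation}\label{2.1}
r\doteq c^{\lambda-1/2}(u_t+cu_x),\quad s\doteq c^{\lambda-1/2}(u_t-cu_x),\quad
v\doteq\int_0^uc^\lambda(w)\,dw,\quad k\doteq\frac{\lambda\,c'(u)}{2c^{1+\lambda}(u)}\,.
\end{equation}
The map $u\mapsto v$ is a bi-Lipschitz diffeomorphism of $\R$, so we can regard $c$ and $k$ as functions of $v$. The function $k$ is positive and bounded, and $d(\ln c)/dv=2mk$.

Let $u$ be continuous, with $u_t,u_x\in L^2_\loc$. The chain rule gives
\begin{equation}\label{2.2}
(c^{-1/2})_t-(c^{1/2})_x=-mkr\,,\qquad (c^{-1/2}v)_t-(c^{1/2}v)_x=s-mkrv\,.
\end{equation}
In (\ref{1.4}) one may use continuous, compactly supported test functions in $H^1$. Multiplying by $c^{\lambda-1}$ and using $v_{xt}=v_{tx}$, we see that (\ref{1.4}) is equivalent to
\begin{equation}\label{2.3}
(c^{-1/2}r)_t-(c^{1/2}r)_x~=~-(m-1)\,k\,(r^2+s^2)\,.
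\end{equation}
The same identities hold with $\partial_x$ replaced by $-\partial_x$ and with $r,s$ exchanged.

Call $r_0,s_0,v_0$ the initial values of $r,s,v$. A {\it labeling} is a pair of functions $\omega_\pm\in L^1_\loc(\R)$ with
$$\omega_-\ge(1+|r_0|)^m\,,\qquad\omega_+\ge(1+|s_0|)^m.$$
It determines a curve $\Gamma=\{Y=\vp(X)\}$, parameterized by
$$X=\int_0^x\omega_-\,,\qquad Y=-\int_0^x\omega_+\,.$$
The inverse maps $x=\xi_-(X)$ and $x=\xi_+(Y)$ are Lipschitz continuous. We give the label $X$ to the backward characteristic $\dot x=-c$ starting at $\xi_-(X)$, and the label $Y$ to the forward characteristic $\dot x=c$ starting at $\xi_+(Y)$. These two curves meet when
$$\tau(X,Y)~\doteq~\xi_-(X)-\xi_+(Y)~\ge~0\,,$$
that is, on $\Omega^+\doteq\{Y\ge\vp(X)\}$. We shall use the triangles
$$\Omega(X,Y)\doteq\{(X',Y')\in\Omega^+;~X'\le X,~Y'\le Y\},\qquad
\Omega_M\doteq\{-M\le\xi_+(Y)\le\xi_-(X)\le M\}.$$
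Integrals in $X'$ or $Y'$ with no lower limit start on $\Gamma$.

For a smooth solution, let $\Psi(X,Y)=(t,x)$ be the meeting point. Define $\alpha,\gamma\ge0$ by
\begin{equation}\label{2.4}
t_X=c^{-1/2}\alpha^m,\qquad t_Y=c^{-1/2}\gamma^m,\qquad x_X=c^{1/2}\alpha^m,\qquad x_Y=-c^{1/2}\gamma^m,
\end{equation}
and set $\beta\doteq\alpha r$, $\delta\doteq\gamma s$. A computation, carried out for weak solutions in Section 6, leads to
\begin{equation}\label{2.5}
\left\{\begin{array}{l}\alpha_Y=-k\,\gamma^m\beta\cdot\chi_{\{\alpha>0\}}\,,\\[1mm]
\beta_Y=-(m-1)k\,\gamma^{m-2}\delta^2\alpha\,,\end{array}\right.\qquad
\left\{\begin{array}{l}\gamma_X=-k\,\alpha^m\delta\cdot\chi_{\{\gamma>0\}}\,,\\[1mm]
\delta_X=-(m-1)k\,\alpha^{m-2}\beta^2\gamma\,,\end{array}\right.\qquad
v_Y=\gamma^{m-1}\delta\,.
\end{equation}
The characteristic functions play the role of the cut-off in \cite{BH}. On $\Gamma$ we prescribe $v=v_0$ and
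\begin{equation}\label{2.6}
\alpha_0=\big(2\sqrt{c(u_0)}\,\omega_-\big)^{-\lambda},\qquad\beta_0=\alpha_0r_0\,,\qquad
\gamma_0=\big(2\sqrt{c(u_0)}\,\omega_+\big)^{-\lambda},\qquad\delta_0=\gamma_0s_0\,.
\end{equation}
Both $\alpha_0+|\beta_0|$ and $\gamma_0+|\delta_0|$ are at most $K_0\doteq(2\sqrt{c_0})^{-\lambda}$.

A {\it solution} of (\ref{2.5})-(\ref{2.6}) on $\Omega^+$, or on a triangle, consists of measurable functions, bounded on bounded sets, with $\alpha,\gamma\ge0$. We require that $\alpha,\beta,v$ be absolutely continuous and satisfy their equations on a.e.\ vertical line, and that $\gamma,\delta$ do so on a.e.\ horizontal line.

To compare two sets of data, distinguished by a tilde, we use the common labeling
\begin{equation}\label{2.7}
\omega_-=(1+|r_0|+|\tilde r_0|)^m\,,\qquad\omega_+=(1+|s_0|+|\tilde s_0|)^m.
\end{equation}
For a given $M>0$ and for $L\ge1$, we also set
$$d_0\doteq\|u_0-\tilde u_0\|_{W^{1,m}(-M,M)}+\|u_1-\tilde u_1\|_{L^m(-M,M)}\,,$$
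$$\eta(L)\doteq\int_{\{|x|\le M,~\min\{r_0,\tilde r_0,s_0,\tilde s_0\}\le-L\}}\big(1+|r_0|+|\tilde r_0|+|s_0|+|\tilde s_0|\big)^m\,dx\,.$$
Note that $\eta(L)\to0$ as $L\to\infty$. All three theorems below assume (\ref{1.3}), and data in $W^{1,m}_\loc\times L^m_\loc$.

\stat{Theorem 1 (the semilinear system).}{For the labeling $\omega_-=(1+2|r_0|)^m$, $\omega_+=(1+2|s_0|)^m$, the problem (\ref{2.5})-(\ref{2.6}) has a solution on $\Omega^+$, unique up to sets of measure zero.}

\stat{Theorem 2 (uniqueness of dissipative solutions).}{The Cauchy problem (\ref{1.1})-(\ref{1.2}) has exactly one dissipative solution. On bounded sets it is H\"older continuous with exponent $1-\lambda$, and satisfies $r,s\ge-C(1+1/t)$.}

\stat{Theorem 3 (stability).}{Let $u,\tilde u$ be dissipative solutions whose data have norm at most $E$ in $W^{1,m}(-M,M)\times L^m(-M,M)$. There is a constant $C=C(\lambda,c,M,E)$ with the following property. For every $L\ge1$ and every $(t,x)$ with $|x|+c_1t\le M$, there is a point $(t',x')$ such that
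\begin{equation}\label{2.8}
|t-t'|+|x-x'|+|u(t,x)-\tilde u(t',x')|~\le~C\big(Ld_0+\eta(L)\big).
\end{equation}
Moreover,
\begin{equation}\label{2.9}
|u(t,x)-\tilde u(t,x)|~\le~C\big(Ld_0+\eta(L)\big)^{1-\lambda}.
\end{equation}}

If a sequence of data converges in $W^{1,m}_\loc\times L^m_\loc$, then $\eta(L)$ is small for large $L$, uniformly along the sequence. Hence the solutions converge locally uniformly. On any class of data with a common lower bound for $r_0,s_0$, one has $\eta(L)=0$ for a fixed $L$. In this case (\ref{2.8}) says that the graph of the solution depends Lipschitz continuously on the data.

\section{A priori bounds and construction of solutions}

In Sections 3--5, the letter $C$ denotes constants depending only on $\lambda$, $c$, $M$, and upper bounds for $\sup_{|x|\le M}|u_0|$ and $\int_{-M}^M(\omega_-+\omega_+)$. Every statement about vertical lines has a counterpart for horizontal lines, with $(\alpha,\beta)$ and $(\gamma,\delta)$ exchanged.

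\stat{Lemma 1.}{Consider any labeling, and a solution of (\ref{2.5})-(\ref{2.6}) on a triangle contained in $\Omega_M$.
\begin{itemize}
\item[(i)] On a.e.\ vertical line $\beta$ is nonincreasing. If $\alpha$ reaches zero, then from that point on $\alpha=0$ and $\beta$ is a positive constant.
\item[(ii)] The function $v$ is Lipschitz continuous, with $v_X=\alpha^{m-1}\beta$. The equations (\ref{2.4}) have a Lipschitz solution $\Psi=(t,x)$, equal to $(0,\xi_-(X))$ on $\Gamma$, and
\begin{equation}\label{3.1}
2c_0t\le\tau\le2c_1t\,,\qquad C^{-1}\tau\le\int^Y\gamma^m\,dY'\le C\tau\,.
\end{equation}
\item[(iii)] One has $\alpha+|\beta|+\gamma+|\delta|+|v|\le C$, and $\alpha+|\beta|\ge C^{-1}(\alpha_0+|\beta_0|)$.
\end{itemize}}

\noindent{\bf Proof.} {\bf 1.} The monotonicity of $\beta$ is clear. While $\alpha>0$, the pair $(\alpha,\beta)$ solves a linear homogeneous system with bounded coefficients. Hence $\beta\ne0$ at the first zero of $\alpha$. If $\beta$ were negative there, $\alpha$ would be nondecreasing just before, which is impossible. Thus $\beta>0$, so $\alpha$ cannot leave zero and $\beta$ stays constant. This proves (i).

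If $\beta>0$ at some point, then $\alpha$ and $\beta$ are both nonincreasing up to that point. Consequently
\begin{equation}\label{3.2}
\alpha^{m-1}\beta\le K_0^m\,,\qquad\gamma^{m-1}\delta\le K_0^m.
\end{equation}

\step{2} Since $m>2$, the cut-offs disappear in the identity
\begin{equation}\label{3.3}
(\alpha^{m-1}\beta)_Y~=~-(m-1)k\,\big(\alpha^{m-2}\beta^2\gamma^m+\alpha^m\gamma^{m-2}\delta^2\big)~=~(\gamma^{m-1}\delta)_X\,.
\end{equation}
By (\ref{2.6}), $dv_0=\alpha_0^{m-1}\beta_0\,dX+\gamma_0^{m-1}\delta_0\,dY$ along $\Gamma$. Integrating (\ref{3.3}) over $\Omega(X,Y)$, we find that $v$ can also be obtained by integrating $\alpha^{m-1}\beta$ horizontally from $\Gamma$. Next,
$$(c^{\pm1/2}\alpha^m)_Y=mk\,c^{\pm1/2}\big(\pm\alpha^m\gamma^{m-1}\delta-\alpha^{m-1}\beta\gamma^m\big),$$
and symmetrically for $(c^{\pm1/2}\gamma^m)_X$. These are the compatibility conditions for (\ref{2.4}), and the same argument yields $t$ and $x$. By continuity, the integrated forms of the equations for $v,t,x$ hold on every horizontal and every vertical line.

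We have $dx=-c\,dt$ on vertical lines and $dx=c\,dt$ on horizontal lines. So $\xi_-(X)-x$ and $x-\xi_+(Y)$ both lie between $c_0t$ and $c_1t$. This gives (\ref{3.1}).

\step{3} Apply the inequality $y^{m-2}z\le y^{m-1}+z^{m-1}$ with $y=|\beta|\gamma$ and $z=\alpha|\delta|$. It gives
$$|\beta|^{m-1}\alpha\,\gamma^{m-2}\delta^2~\le~|\beta|^m|v_Y|+|\delta|^m|v_X|\,.$$
Together with the symmetric inequality, this implies
$$(|\beta|^m)_Y+(|\delta|^m)_X~\le~2m(m-1)k\,\big(|\beta|^m|v_Y|+|\delta|^m|v_X|\big).$$
Let $W\doteq c^{m-1}e^{-N(X+Y)}$, where $N\doteq4m(m-1)K_0^m\sup k$. By (\ref{3.2}) we have $v_Y\le2K_0^m-|v_Y|$, and therefore
$$W_Y=\big(2m(m-1)kv_Y-N\big)W~\le~-2m(m-1)k|v_Y|\,W.$$
The same holds for $W_X$. Hence $(W|\beta|^m)_Y+(W|\delta|^m)_X\le0$. Integrating over $\Omega(X,Y)$ and recalling (\ref{3.1}), we obtain
$$\int^X(\alpha^m+|\beta|^m)\,dX'+\int^Y(\gamma^m+|\delta|^m)\,dY'~\le~C.$$
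Finally,
$$|(\alpha+|\beta|)_Y|\le C(\gamma^m+|\delta|^m)(\alpha+|\beta|)\,,\qquad|v_Y|\le\gamma^m+|\delta|^m,$$
and (iii) follows from Gronwall's lemma.\qed

\stat{Lemma 2.}{For every labeling and every $M$, the problem (\ref{2.5})-(\ref{2.6}) has a solution on $\Omega_M$.}

\noindent{\bf Proof.} {\bf 1.} Let $K$ be the upper bound in Lemma 1(iii), and let $[\,\cdot\,]$ denote truncation to $[-K-1,K+1]$. The functions
$$F(\gamma,v)\doteq k([v])\,[\gamma_+]^m\,,\qquad G(\gamma,\delta,v)\doteq(m-1)k([v])\,[\gamma_+]^{m-2}[\delta]^2$$
are bounded and H\"older continuous, with exponent $\min\{1,m-2\}$. Given $(\gamma,\delta)\in L^1(\Omega_M)$, solve in turn
$$v_Y=[\gamma_+]^{m-1}[\delta]\,,\qquad
\left\{\begin{array}{l}\alpha_Y=-F(\gamma,v)\beta\,,\\ \beta_Y=-G(\gamma,\delta,v)\alpha_+\,,\end{array}\right.\qquad
\left\{\begin{array}{l}\gamma'_X=-F(\alpha,v)\delta'\,,\\ \delta'_X=-G(\alpha,\beta,v)\gamma'_+\,,\end{array}\right.$$
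with the prescribed data on $\Gamma$. Each of these ODEs is Lipschitz continuous in its own unknowns. The solutions are bounded and Lipschitz continuous along their own lines, uniformly in $(\gamma,\delta)$. By dominated convergence, the map $(\gamma,\delta)\mapsto(\gamma',\delta')$ is continuous on $L^1$.

Since $\alpha,\beta,v$ are Lipschitz continuous in $Y$, Gronwall's lemma gives
\begin{align*}
|(\gamma',\delta')(X,Y_1)-(\gamma',\delta')(X,Y_2)|\le C\Big(&|(\gamma_0,\delta_0)(Y_1)-(\gamma_0,\delta_0)(Y_2)|\\
&+|\vp^{-1}(Y_1)-\vp^{-1}(Y_2)|+|Y_1-Y_2|^{\min\{1,m-2\}}\Big).
\end{align*}
As in \cite{BH}, the Kolmogorov--Riesz theorem \cite{HH} shows that the range of the map is precompact in $L^1$. Schauder's theorem provides a fixed point.

\step{2} By the argument for Lemma 1(i), $\alpha$ stays $\le0$ after its first zero, and so does $\gamma$. Hence $(\alpha_+,\beta,\gamma_+,\delta,v)$ solves (\ref{2.5}) on any triangle where the truncation is inactive.

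Suppose it is inactive on $\Omega_M\cap\{X+Y\le z\}$. By Lemma 1, these five functions are bounded there by $K$. Because of the uniform Lipschitz bounds, the truncation remains inactive up to $X+Y\le z+\varepsilon$, with $\varepsilon>0$ independent of $z$. Starting from a value of $z$ for which the set is empty, we cover $\Omega_M$ in finitely many steps.\qed

\section{A weighted comparison estimate}

Given two solutions, we write $\Delta f\doteq|f-\tilde f|$ and
$$\ua\doteq\min\{\alpha,\tilde\alpha\},\qquad\ug\doteq\min\{\gamma,\tilde\gamma\},\qquad\og\doteq\max\{\gamma,\tilde\gamma\}.$$
A negative power of a quantity is read as zero at points where that quantity vanishes.

\stat{Lemma 3.}{Consider two sets of data as in Theorem 3, with the labeling (\ref{2.7}). Any two corresponding solutions of (\ref{2.5})-(\ref{2.6}) on $\Omega_M$ satisfy, for all $L\ge1$,
\begin{equation}\label{4.1}
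\int\sup_Y\big(\Delta\alpha+\ua\,\Delta\beta\big)\,dX+\int\sup_X\big(\Delta\gamma+\ug\,\Delta\delta\big)\,dY
+\sup_{\Omega_M}\big(\Delta v+\Delta t+\Delta x\big)~\le~C\big(Ld_0+\eta(L)\big).
\end{equation}}

\noindent{\bf Proof.} By Lemma 1 all variables are bounded by $C$, hence $C^{-1}\le k,\tilde k\le C$. Set $\mu\doteq\max\{3-m,0\}$. Since $m>2$ we have $m\mu<2$, so we can fix $\theta$ with
\begin{equation}\label{4.2}
0<\theta<1\,,\qquad m\mu<1+\theta\,.
\end{equation}
No constant below depends on $L$.

\step{1} Call a label $X$ {\it good} if, at the point $\xi_-(X)$,
\begin{equation}\label{4.3}
|r_0-\tilde r_0|\le\tfrac14(1+|r_0|+|\tilde r_0|)\qquad\hbox{and}\qquad\min\{r_0,\tilde r_0\}>-L\,.
\end{equation}
Good labels $Y$ are defined in the same way, using $s_0,\tilde s_0$. Let $\mathcal N_-,\mathcal N_+$ be the sets of bad labels $X$ and $Y$. Since $dX=\omega_-dx$, H\"older's inequality gives
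$$\int\Delta r_0\,\omega_-^{-\lambda}\,dX=\int_{-M}^M\Delta r_0\,\omega_-^{1-\lambda}\,dx~\le~Cd_0\,.$$
Moreover $\Delta v_0+\Delta\alpha_0\le Cd_0$ and $\Delta\beta_0\le C(d_0+\Delta r_0\,\omega_-^{-\lambda})$. Set
$$p_0\doteq L^\theta\Delta\alpha_0+\Delta\beta_0\,,\qquad q_0\doteq L^\theta\Delta\gamma_0+\Delta\delta_0\,.$$
Using Chebyshev's inequality for the labels that violate the first condition in (\ref{4.3}), we get
\begin{equation}\label{4.4}
D~\doteq~d_0+\int p_0\,dX+\int q_0\,dY+|\mathcal N_-|+|\mathcal N_+|~\le~C\big(Ld_0+\eta(L)\big).
\end{equation}

\step{2} Let $X$ be good. The statements in this step hold for both solutions. By (\ref{4.3}), $1+|r_0|+|\tilde r_0|\le\frac83(1+|r_0|)$. By (\ref{2.6}) and Lemma 1(iii), there is thus a constant $\nu\ge C^{-1}$ such that
$$\alpha+|\beta|\ge2\nu$$
on the whole vertical line.

Consider a point where $\alpha<\nu$, so that $|\beta|>\nu$. Suppose $\beta>0$ there. As $Y$ increases, $\alpha$ does not increase while $\beta$ is positive, so $\beta$ stays above $\nu$. If $\beta<0$, the same reasoning applies as $Y$ decreases. The set $\{\alpha<\nu\}$ is therefore the union of two intervals, possibly empty:
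\begin{itemize}
\item an initial interval $I_-$, where $\beta<-\nu$ and $\alpha$ is nondecreasing;
\item a final interval $I_+$, where $\beta>\nu$ and $\alpha$ is nonincreasing.
\end{itemize}
On both intervals $\gamma^m\le C|\alpha_Y|$ as long as $\alpha>0$. Hence, for each fixed $0\le\sigma<1$,
\begin{equation}\label{4.5}
\int\gamma^m\alpha^{-\sigma}\,dY~\le~C.
\end{equation}

Next, set $\rho\doteq\tau+1/L$. This function is the same for both solutions, nondecreasing in $X$ and in $Y$, and bounded by $C$. If $I_-$ is nonempty, then $\alpha_0=|\beta_0|/|r_0|\ge\nu/L$. By (\ref{3.1}), on $I_-$ we then have
$$\alpha~\ge~\alpha_0+C^{-1}\int^Y\gamma^m\,dY'~\ge~C^{-1}\rho\,.$$
So $\alpha/\rho\ge C^{-1}$ outside $I_+$, while on $I_+$ this ratio is nonincreasing.

\step{3} Introduce the weights and the weighted errors
$$w\doteq\min\{1,\ua/\rho\}^\theta,\quad z\doteq\min\{1,\ug/\rho\}^\theta,\qquad
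p\doteq\rho^{-\theta}\Delta\alpha+w\,\Delta\beta\,,\quad q\doteq\rho^{-\theta}\Delta\gamma+z\,\Delta\delta\,.$$
By the previous step, on a good vertical line
\begin{equation}\label{4.6}
w(X,Y)\le C\,w(X,Y')\qquad\hbox{for}~~Y'\le Y.
\end{equation}
Since $\Delta(\gamma^{m-1}\delta)\le C(\Delta\gamma+\ug^{m-1}\Delta\delta)\le Cq$, on every vertical line we have
\begin{equation}\label{4.7}
\Delta v(X,Y)~\le~Cd_0+C\int^Yq\,dY'.
\end{equation}

We claim that, on a good vertical line,
\begin{equation}\label{4.8}
(\Delta\alpha)_Y~\le~C(\Delta\alpha+\Delta\gamma)+C\,\ug^m(\Delta v+\Delta\beta)\,\chi_{\{\ua>0\}}\,.
\end{equation}
This is immediate where $\alpha,\tilde\alpha$ are both positive or both zero. Consider a point where, say, $\tilde\alpha=0<\alpha$, so that $\Delta\alpha=\alpha$. If $\alpha\ge\nu$, then $\alpha_Y\le C\le C\Delta\alpha/\nu$. If the point is in $I_+$, then $\alpha_Y\le0$. The point cannot be in $I_-$. Indeed, this would give $r_0<-1$, while $\tilde\alpha=0$ forces $\tilde r_0>0$ by Lemma 1(i), and these two inequalities contradict (\ref{4.3}). This proves the claim.

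Using $\Delta(\gamma^{m-2})\le C\,\og^{\,-\mu}\Delta\gamma$, we also obtain
\begin{equation}\label{4.9}
(\Delta\beta)_Y~\le~C(\Delta\alpha+\Delta v)+C\,\ua\,\big(\ug^{m-2}\Delta\delta+\og^{\,-\mu}\Delta\gamma\big).
\end{equation}
At points where $Y$ is a bad label we shall use instead the trivial bound $(\Delta\beta)_Y\le C$.

\step{4} Multiply (\ref{4.8}) by $\rho^{-\theta}$ and (\ref{4.9}) by $w$. Where $\ua>0$, one has
$$\rho^{-\theta}\Delta\beta\le(\rho^{-\theta}+\ua^{-\theta})\,p\,.$$
Since $w\le(\ua/\rho)^\theta$, one has
$$w\,\ua\,\og^{\,-\mu}\Delta\gamma\le\ua^{1+\theta}\,\og^{\,-\mu}q\,.$$
Finally, $w/z\le1+(\ua/\ug)^\theta$ where $\ug>0$, and $m-2-\theta\ge-\mu$. Hence
$$w\,\ua\,\ug^{m-2}\Delta\delta\le C\big(1+\ua^{1+\theta}\ug^{-\mu}\big)q\,.$$
We now integrate in $Y$, using the monotonicity of $\rho$ and (\ref{4.6}) to move the weights inside the integrals. For good $X$ this yields
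\begin{equation}\label{4.10}
p(X,Y)~\le~p_0(X)+C|\mathcal N_+|+C\int^Y\Big[(1+H)(p+\Delta v)+(1+J)\,q\Big]dY',
\end{equation}
where
$$H\doteq\ug^m\big(\rho^{-\theta}+\ua^{-\theta}\big),\qquad
J\doteq\ua^{1+\theta}\big(\ug^{-\mu}+\og^{\,-\mu}\big)\,\chi_{\{Y\notin\mathcal N_+\}}\,.$$

Both kernels are integrable along the appropriate lines. First, $\gamma^m=c^{1/2}t_Y$ and $\rho\ge2c_0t$, so $\int\gamma^m\rho^{-\theta}dY\le C$. Moreover $\ug^m\ua^{-\theta}\le\gamma^m\alpha^{-\theta}+\tilde\gamma^m\tilde\alpha^{-\theta}$. By (\ref{4.5}) we conclude that
\begin{equation}\label{4.11}
\int H\,dY\le C\qquad\hbox{on good vertical lines.}
\end{equation}
Second, let $\sigma\doteq m\mu/(1+\theta)$, which is less than $1$ by (\ref{4.2}). At each point, $\ug$ and $\og$ are the two numbers $\gamma,\tilde\gamma$. Hence
$$J^{m/(1+\theta)}~\le~C\big(1+\alpha^m\gamma^{-\sigma}+\tilde\alpha^m\tilde\gamma^{-\sigma}\big).$$
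On good horizontal lines the right hand side has bounded integral, by the counterpart of (\ref{4.5}). On bad ones $J=0$. By H\"older's inequality, every segment $I$ of a.e.\ horizontal line satisfies
\begin{equation}\label{4.12}
\int_I(1+J)\,dX~\le~C|I|^\kappa\,,\qquad\kappa\doteq1-\frac{1+\theta}m>0\,.
\end{equation}

\step{5} Insert (\ref{4.7}) in (\ref{4.10}), and apply Gronwall's lemma with (\ref{4.11}). For good $X$ we obtain
$$\sup_{Y'\le Y}p(X,Y')~\le~C\Big(p_0(X)+D+\int^Y(1+J)\,q\,dY'\Big).$$
For bad $X$, (\ref{3.1}) gives $\Delta\alpha\le\Delta\alpha_0+C\tau$, and hence $p\le C(1+p_0)$. Define
$$\mathcal P(X,Y)\doteq\int^X\sup_{Y'\le Y}p(X',Y')\,dX',\qquad\mathcal Q(X,Y)\doteq\int^Y\sup_{X'\le X}q(X',Y')\,dY',$$
with $\mathcal P=\mathcal Q=0$ outside $\Omega^+$. These quantities are finite, because $p,q\le CL$. Integrating in $X$, splitting the triangle at $X'=X-h$ and using (\ref{4.12}), we find for every $h>0$
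$$\mathcal P(X,Y)\le CD+C\iint_{\Omega(X,Y)}(1+J)\,q~\le~CD+C\mathcal Q(X-h,Y)+Ch^\kappa\mathcal Q(X,Y).$$
By Lemma 1(ii) the roles of the two families can be exchanged, so
$$\mathcal Q(X,Y)~\le~CD+C\mathcal P(X,Y-h)+Ch^\kappa\mathcal P(X,Y).$$
Fix $h$ with $Ch^\kappa=1/2$. The sum $\mathcal S=\mathcal P+\mathcal Q$ then satisfies
$$\mathcal S(X,Y)~\le~C\big(D+\mathcal S(X-h,Y)+\mathcal S(X,Y-h)\big).$$
After a bounded number of iterations all the points on the right lie outside $\Omega^+$. Therefore $\mathcal S\le CD$ on $\Omega_M$.

Since $\Delta\alpha+\ua\Delta\beta\le Cp$, and likewise for $q$, this bounds the two integrals in (\ref{4.1}). The bound on $\Delta v$ follows from (\ref{4.7}). Integrating (\ref{2.4}) vertically gives
$$\Delta t+\Delta x\le C\int^Y(\Delta v+\Delta\gamma)\,dY'\le CD.$$
In view of (\ref{4.4}), the lemma is proved.\qed

\noindent{\bf Proof of Theorem 1.} Apply Lemma 3 with identical data and let $L\to\infty$. Any two solutions on $\Omega_M$ have the same $\alpha,\gamma,v$. They have the same $\beta$ where $\alpha>0$, hence everywhere by Lemma 1(i), and the same applies to $\delta$. The solutions provided by Lemma 2 for different values of $M$ thus fit together.\qed

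\section{Return to the original variables}

The construction in this section follows \cite{BZ,BH}.

\stat{Lemma 4.}{Consider any labeling and any solution of (\ref{2.5})-(\ref{2.6}) on $\Omega^+$. The map $\Psi$ is onto $[0,\infty[\,\times\R$, and $v(X,Y)$ depends only on $\Psi(X,Y)$. The function $u(t,x)$ obtained in this way is a dissipative solution of (\ref{1.1})-(\ref{1.2}), with the properties listed in Theorem 2.}

We say that $u$ is {\it generated} by the given solution of the semilinear system.

\medskip\noindent{\bf Proof.} {\bf 1.} Take $P=(X,Y)$ and $P'=(X',Y')$ in $\Omega_M$, with $X\le X'$. Join them by a horizontal and a vertical segment, with corner at $(X',Y)\in\Omega_M$. Along this path $t$ is monotone if $Y\le Y'$, and $x$ is monotone if $Y\ge Y'$. In both cases
\begin{equation}\label{5.1}
\int\alpha^m|dX|+\int\gamma^m|dY|~\le~C|\Psi(P)-\Psi(P')|\,.
\end{equation}
Since $|v_X|\le C\alpha^{m-1}$ and $|v_Y|\le C\gamma^{m-1}$, H\"older's inequality yields
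\begin{equation}\label{5.2}
|v(P)-v(P')|~\le~C|\Psi(P)-\Psi(P')|^{1-\lambda}.
\end{equation}

Fix $t^*\ge0$. By (\ref{3.1}), on each vertical line $t$ takes the value $t^*$. The corresponding value of $x$ is unique, lies within $c_1t^*$ of $\xi_-(X)$, and by compactness depends continuously on $X$. So $\Psi$ is onto. Furthermore,
\begin{equation}\label{5.3}
\Psi(P)=(t,x),\quad|x|+c_1t\le M\qquad\Longrightarrow\qquad P\in\Omega_M\,.
\end{equation}
Thus $u$ is well defined and H\"older continuous on bounded sets, with $u(0,\cdot)=u_0$.

\step{2} Let $\mathcal G$ be the set of interior points where $\Psi$ is differentiable, (\ref{2.4}) holds, and $\alpha\gamma>0$. If $\Psi(P)=\Psi(P')$ with $P\ne P'$, then by (\ref{5.1}) $\Psi$ is constant on a horizontal or vertical segment ending at $P$. Hence $P\notin\mathcal G$. So $\Psi$ is one-to-one on $\mathcal G$. By the area formula $\Psi(\mathcal G)$ has full measure, and
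$$dxdt=2\alpha^m\gamma^m\,dXdY.$$
Define $r\doteq\beta/\alpha$ and $s\doteq\delta/\gamma$ on $\Psi(\mathcal G)$. Let $\phi$ be a test function supported in $t>0$, and let $\Phi\doteq\phi\circ\Psi$. Integrating by parts a Jacobian of Lipschitz functions, we get
$$\iint v\phi_x\,dxdt=\iint v(\Phi_Xt_Y-\Phi_Yt_X)=-\iint\Phi(v_Xt_Y-v_Yt_X)=-\iint\phi\,\frac{r-s}{2c^{1/2}}\,dxdt\,.$$
In the same way, $v_t=c^{1/2}(r+s)/2$. So $r,s$ are indeed the functions in (\ref{2.1}). Next, by (\ref{3.3}),
$$\iint c^{-1/2}r\,(\phi_t-c\phi_x)\,dxdt=2\iint\alpha^{m-1}\beta\,\Phi_Y\,dXdY=(m-1)\iint\phi\,k(r^2+s^2)\,dxdt\,.$$
In the last equality we used that the expression in (\ref{3.3}) vanishes where $\alpha\gamma=0$. This proves (\ref{2.3}), and hence (\ref{1.4}).

\step{3} Let $I$ be a time interval and $\psi=\psi(x)$ a continuous function. Since $\gamma^mdY=c^{1/2}dt$ on vertical lines,
$$\iint_{\Psi(\Omega_M)\cap\{t\in I\}}|r-\psi|^m\,dxdt~\le~C|I|\int\sup_{\{Y;~t\in I\}}|\beta-\alpha\,\psi(x)|^m\,dX,$$
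where on the right $(X,Y)$ ranges in $\Omega_M$. Taking $\psi=0$ shows that $r\in L^\infty_\loc(L^m_\loc)$.

Now take $I=[0,T]$ and let $T\to0$. On the relevant set $\tau\le2c_1T$, so $Y-\vp(X)\to0$ uniformly. The integral on the right therefore tends to
$$\int|\beta_0-\alpha_0\psi|^m\,dX\le C\|r_0-\psi\|^m_{L^m(-M,M)}\,,$$
which can be made arbitrarily small by the choice of $\psi$. The same applies to $s$, and (\ref{1.5}) follows.

\step{4} On a vertical line, as long as $\alpha>0$, consider
$$y\doteq-r-(m-1)\int^Yk\gamma^{m-2}\delta^2\,dY'.$$
Then $y\le-r\le y+C$, and $y_Y=-k\gamma^mr^2\le-k\gamma^my_+^2$. By (\ref{3.1}),
$$y~\le~\Big(\int^Yk\gamma^m\,dY'\Big)^{-1}~\le~\frac Ct\,.$$
Hence $r\ge-C(1+1/t)$. The same bound holds for $s$, and (D) follows.\qed

\section{Uniqueness of dissipative solutions}

Let $u$ be any dissipative solution. Since $u$ is continuous and satisfies (\ref{1.4}), the maps $t\mapsto u_x(t,\cdot)$ and $t\mapsto u_t(t,\cdot)$ have weakly continuous representatives with values in $L^m_\loc$. We use these representatives, for which (D) holds at every positive time.

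\stat{Lemma 5.}{Let $u$ be a dissipative solution and $t_0>0$. For any labeling of the data $(u,u_t)(t_0,\cdot)$, the function $u(t_0+\cdot,\cdot)$ is generated by a solution of (\ref{2.5})-(\ref{2.6}) on $\Omega^+$.}

\noindent{\bf Proof.} Translate time so that $t_0=0$. Then $r,s$ are bounded below on bounded subsets of $[0,\infty[\,\times\R$. In this proof $C$ may depend on $u$ and on the bounded set under consideration.

\step{1} We begin with a balance law between characteristics, in the manner of Dafermos \cite{D}. Let $x_1(t),x_2(t)$ be any two solutions of $\dot x=-c(u)$. Let $\psi$ be weakly continuous in time with values in $L^2_\loc$, and assume $\psi_t-(c\psi)_x=g\in L^1_\loc$. We claim that
\begin{equation}\label{6.1}
\left[\int_{x_1(t)}^{x_2(t)}\psi\,dx\right]_{t=t_1}^{t=t_2}=\int_{t_1}^{t_2}\!\!\int_{x_1(t)}^{x_2(t)}g\,dxdt\,.
\end{equation}
Test the equation with $\zeta_h(x-x_1(t))-\zeta_h(x-x_2(t))$, where $\zeta_h$ rises linearly from $0$ to $1$ on $[0,h]$. With $I_i=[x_i(t),x_i(t)+h]$, the two error terms are bounded by
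$$\int_{t_1}^{t_2}\frac1h\int_{I_i}|\psi|\,\big|c(u(t,x))-c(u(t,x_i))\big|\,dxdt~\le~\int_{t_1}^{t_2}\|\psi\|_{L^2(I_i)}\|c(u)_x\|_{L^2(I_i)}\,dt\,.$$
They tend to zero as $h\to0$, by dominated convergence. This proves (\ref{6.1}).

\step{2} Take $\psi=c^{-1/2}$. By (\ref{2.2}) and (D), $g=-mkr\le C\psi$. Hence, while $x_1\le x_2$,
\begin{equation}\label{6.2}
t~\mapsto~e^{-Ct}\int_{x_1(t)}^{x_2(t)}c^{-1/2}\,dx\qquad\hbox{is nonincreasing.}
\end{equation}
Backward characteristics exist by Peano's theorem. By (\ref{6.2}) they are unique forward in time, and depend Lipschitz continuously on the starting point. Call $y(t,X)$ the one that starts at $\xi_-(X)$. The function $y$ is locally Lipschitz continuous, and nondecreasing in $X$.

\step{3} Apply (\ref{6.1}) to the three laws (\ref{2.2})-(\ref{2.3}), and change variables by $x=y(t,X)$. Since the two labels are arbitrary, for every $t$ and a.e.\ $X$ we get
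$$(\psi y_X)(t,X)=(\psi y_X)(0,X)+\int_0^tg\,y_X\,dt'.$$
Here $\psi$ and $g$ are evaluated along the characteristic, and products are zero where $y_X=0$. It follows that, for a.e.\ $X$, the functions $A\doteq\frac12c^{-1/2}y_X$, $Ar$ and $Av$ have absolutely continuous representatives in $t$, with
\begin{equation}\label{6.3}
A_t=-mk\,c^{1/2}rA\,,\quad(Ar)_t=-(m-1)k\,c^{1/2}(r^2+s^2)A\,,\quad(Av)_t=c^{1/2}(s-mkrv)A\,.
\end{equation}
For a.e.\ $X$, the derivative $y_X(t,X)$ exists and equals $2c^{1/2}A(t,X)$ at all rational times. By (\ref{6.2}), the difference quotients at any other time are squeezed between those at nearby rational times. Since $A(\cdot,X)$ is continuous, we conclude that
\begin{equation}\label{6.4}
y_X(t,X)=2c^{1/2}A(t,X)\qquad\hbox{for a.e.}~X~\hbox{and {\it every}}~t\ge0\,.
\end{equation}

Since $A_t\le CA$ and $A(0,X)=\alpha_0^m>0$, there is a time $T(X)\in\,]0,\infty]$ such that $A>0$ for $t<T(X)$ and $A=0$ afterwards. For $t<T(X)$ set $\hat\alpha\doteq A^\lambda$ and $\hat\beta\doteq A^{\lambda-1}\cdot(Ar)$. By (\ref{6.3}), along the characteristic
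\begin{equation}\label{6.5}
\hat\alpha_t=-k\,c^{1/2}\hat\beta\,,\qquad\hat\beta_t=-(m-1)k\,c^{1/2}s^2\hat\alpha\,,\qquad\frac{dv}{dt}=c^{1/2}s\,.
\end{equation}
Thus $\hat\beta$ is nonincreasing. Moreover $\hat\alpha\le C$ and $\hat\beta\ge-C\hat\alpha$, by (D). If $T(X)$ is finite, $\hat\beta$ therefore has a finite limit there. We extend $\hat\beta$ by this constant, and $\hat\alpha$ by zero. Both functions are then absolutely continuous in $t$, and bounded on bounded sets.

The same construction yields forward characteristics $z(t,Y)$ and functions $\hat\gamma,\hat\delta$, with $z_Y=-2c^{1/2}\hat\gamma^m$.

\step{4} For $(X,Y)\in\Omega^+$, let $t(X,Y)$ be the time at which $y(t,X)=z(t,Y)$, and let $\Psi^*(X,Y)$ be the meeting point. The time derivative of $y-z$ is at most $-2c_0$. So $t(X,Y)$ is well defined, locally Lipschitz continuous, and nondecreasing in both variables. Set
$$(\alpha,\beta)(X,Y)\doteq(\hat\alpha,\hat\beta)\big(t(X,Y),X\big),\qquad(\gamma,\delta)(X,Y)\doteq(\hat\gamma,\hat\delta)\big(t(X,Y),Y\big).$$
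Differentiating the identity $y=z$ with the help of (\ref{6.4}), we see that $\Psi^*$ satisfies (\ref{2.4}) a.e., with $c$ evaluated at $u\circ\Psi^*$.

For a.e.\ $Y$, the identity $\hat\gamma\,s(t,z(t,Y))=\hat\delta$ holds at a.e.\ time when $\hat\gamma>0$. On the preimage of a null set under the monotone Lipschitz map $X\mapsto t(X,Y)$ one has $t_X=0$ a.e., that is, $\alpha=0$. Hence
$$s\circ\Psi^*=\delta/\gamma\qquad\hbox{a.e.\ on}~~\{\alpha\gamma>0\}.$$
Now compose (\ref{6.5}) with the monotone Lipschitz map $Y\mapsto t(X,Y)$, whose derivative is $c^{-1/2}\gamma^m$. This gives the equations for $\alpha,\beta$ in (\ref{2.5}), with $k=k(v\circ\Psi^*)$. At points where $\gamma=0$, both sides vanish because $m>2$. It also gives $(v\circ\Psi^*)_Y=\gamma^{m-1}\delta$ on $\{\alpha>0\}$. The equations for $\gamma,\delta$ are obtained symmetrically.

\step{5} Define $v^*\doteq v_0+\int^Y\gamma^{m-1}\delta\,dY'$. On a.e.\ vertical line the set $\{\alpha>0\}$ is an initial segment, and on this segment $v^*=v\circ\Psi^*$. Each occurrence of $k$ in (\ref{2.5}) is multiplied by a factor that vanishes where $\alpha=0$. Hence $(\alpha,\beta,\gamma,\delta,v^*)$ is a solution of (\ref{2.5})-(\ref{2.6}).

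The map $\Psi$ attached to this solution agrees with $\Psi^*$ a.e.\ on $\{\alpha>0\}$, since there the two maps have the same $Y$-derivatives and the same values on $\Gamma$. By step 2 in the proof of Lemma 4, the generated solution coincides with $u$ almost everywhere. Both functions are continuous, so they are equal.\qed

\noindent{\bf Proof of Theorem 3.} {\bf 1.} Suppose first that $u,\tilde u$ are generated by solutions of the semilinear system, with the labeling (\ref{2.7}). Set $\mathcal D\doteq Ld_0+\eta(L)$, and let $|x|+c_1t\le M$. By (\ref{5.3}) there are points $P,\tilde P\in\Omega_M$ with $\Psi(P)=\tilde\Psi(\tilde P)=(t,x)$. Lemma 3 gives (\ref{2.8}), with $(t',x')=\tilde\Psi(P)$. By (\ref{5.2}),
$$|v(P)-\tilde v(\tilde P)|~\le~\Delta v(P)+C\big|\tilde\Psi(P)-\Psi(P)\big|^{1-\lambda}~\le~C\big(\mathcal D+\mathcal D^{1-\lambda}\big).$$
Since $v,\tilde v$ are bounded by $C$, this implies (\ref{2.9}).

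\step{2} Now let $u,\tilde u$ be arbitrary dissipative solutions. By (\ref{1.5}) there are times $t_n\downarrow0$ at which both $(u,u_t)$ and $(\tilde u,\tilde u_t)$ converge to their initial data in $W^{1,m}(-M,M)\times L^m(-M,M)$. By Lemma 5, step 1 applies to $u(t_n+\cdot,\cdot)$ and $\tilde u(t_n+\cdot,\cdot)$, with a constant independent of $n$.

The distance between the data at time $t_n$ tends to $d_0$. The corresponding quantities $\eta_n$ satisfy $\limsup_n\eta_n(L)\le\eta(L)$, because the convergence is strong and $\eta$ is defined by a closed condition. Let $n\to\infty$, along a subsequence for which the points $(t',x')$ converge. By the continuity of $u$ and $\tilde u$, we obtain (\ref{2.8}) and (\ref{2.9}).\qed

\noindent{\bf Proof of Theorem 2.} Theorem 1 and Lemma 4 provide a dissipative solution with the stated properties. If two dissipative solutions have the same data, apply (\ref{2.9}) with $d_0=0$ and let $L\to\infty$. Since $M$ is arbitrary, the two solutions coincide.\qed

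\noindent{\bf Remark 1.} Condition (D) cannot be dropped. Consider cusped traveling waves, analogous to those known for $\lambda=1/2$ \cite{GHZ1,GHZ2}. Let $a=c(0)$, and define two profiles $U_\pm$ by
$$\int_0^{U_\pm(y)}|c^2(w)-a^2|^\lambda\,dw~=~\pm y\,.$$
Near the origin $|U_\pm'|$ is of order $|y|^{-\lambda/(1+\lambda)}$, so $U'_\pm\in L^m_\loc$. The function $(c^2-a^2)U_\pm'$ is absolutely continuous, with derivative $2(1-\lambda)cc'(U_\pm')^2$. Hence $u=U_\pm(x-at)$ are weak solutions.

For both profiles $u_t+cu_x=(c-a)U_\pm'$ is locally bounded, while $u_t-cu_x=-(c+a)U_\pm'$. The decreasing profile is therefore dissipative, and it carries a cusp for all times. The increasing profile violates (D). It thus differs from the solution with the same data given by Theorem 2.

\medskip\noindent{\bf Remark 2.} At $\lambda=1/2$ one has $m\mu=2$, and no exponent $\theta$ satisfies (\ref{4.2}). The comparison argument of Section 4 therefore stops exactly at the variational wave equation.

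\begin{thebibliography}{99}

\bibitem{ACHS} S.~J.~Armstrong, G.~Chen, T.~Huang and Y.~Shen, Regularity of structurally stable cusp singularities for two families of quasilinear wave-type equations, arXiv:2609.12926.

\bibitem{BCZ} A.~Bressan, G.~Chen and Q.~Zhang, Unique conservative solutions to a variational wave equation, {\it Arch. Ration. Mech. Anal.} {\bf 217} (2015), 1069--1101.

\bibitem{BC} A.~Bressan and A.~Constantin, Global dissipative solutions of the Camassa--Holm equation, {\it Anal. Appl.} {\bf 5} (2007), 1--27.

\bibitem{BH} A.~Bressan and T.~Huang, Representation of dissipative solutions to a nonlinear variational wave equation, {\it Commun. Math. Sci.} {\bf 14} (2016), 31--53; arXiv:1407.1220.

\bibitem{BZZ} A.~Bressan, P.~Zhang and Y.~Zheng, Asymptotic variational wave equations, {\it Arch. Ration. Mech. Anal.} {\bf 183} (2007), 163--185.

\bibitem{BZ} A.~Bressan and Y.~Zheng, Conservative solutions to a nonlinear variational wave equation, {\it Comm. Math. Phys.} {\bf 266} (2006), 471--497.

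\bibitem{CS} G.~Chen and Y.~Shen, Existence and regularity of solutions in nonlinear wave equations, {\it Discrete Contin. Dyn. Syst.} {\bf 35} (2015), 3327--3342; arXiv:1409.4402.

\bibitem{D} C.~M.~Dafermos, Generalized characteristics and the Hunter--Saxton equation, {\it J. Hyperbolic Differ. Equ.} {\bf 8} (2011), 159--168.

\bibitem{GHZ1} R.~T.~Glassey, J.~K.~Hunter and Y.~Zheng, Singularities of a variational wave equation, {\it J. Differential Equations} {\bf 129} (1996), 49--78.

\bibitem{GHZ2} R.~T.~Glassey, J.~K.~Hunter and Y.~Zheng, Singularities and oscillations in a nonlinear variational wave equation, in {\it Singularities and Oscillations}, IMA Vol. Math. Appl. {\bf 91}, Springer, 1997, 37--60.

\bibitem{GV} B.~Guelmame and J.~Vovelle, Global dissipative martingale solutions to the variational wave equation with stochastic forcing, arXiv:2403.03034.

\bibitem{HH} H.~Hanche-Olsen and H.~Holden, The Kolmogorov--Riesz compactness theorem, {\it Expo. Math.} {\bf 28} (2010), 385--394.

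\bibitem{S1} Y.~Sugiyama, Formation of singularities for a family of 1D quasilinear wave equations, {\it Indiana Univ. Math. J.} {\bf 71} (2022).

\bibitem{S2} Y.~Sugiyama, Large data global well-posedness for a one-dimensional quasilinear wave equation, arXiv:2605.01814.

\bibitem{S3} Y.~Sugiyama, Formation of singularities for a family of one-dimensional quasilinear wave equations beyond the variational case, arXiv:2606.23605.

\bibitem{ZZ1} P.~Zhang and Y.~Zheng, Weak solutions to a nonlinear variational wave equation, {\it Arch. Ration. Mech. Anal.} {\bf 166} (2003), 303--319.

\bibitem{ZZ2} P.~Zhang and Y.~Zheng, Weak solutions to a nonlinear variational wave equation with general data, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 22} (2005), 207--226.

\end{thebibliography}
\end{document}
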